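\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of the LAP for oscillating potentials]
{A short proof of the limiting absorption principle for Schr\"odinger operators with oscillating potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

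\begin{abstract}
We give an elementary proof of the limiting absorption principle of Jecko and Mbarek for perturbations of the potential $w|x|^{-\beta}\sin(k|x|^\alpha)$, in their whole range of parameters and also near embedded eigenvalues. Up to a short range term, the critical oscillating potentials have a Fourier transform that vanishes on a ball. This property and an integration by parts give one weighted estimate, from which the decay of eigenfunctions, the local finiteness of the point spectrum and the resolvent bound all follow. We use neither a Mourre estimate, nor pseudodifferential calculus, nor commutator expansions.
\end{abstract}
\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction.}\label{s:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Jecko and Mbarek \cite{jm} proved the limiting absorption principle (LAP) for a class of Schr\"odinger operators whose potential combines slowly decaying oscillations, a non-radial long range part and local singularities. The purpose of this paper is to give a short, self-contained proof of their theorem.

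We first fix the notation. Let $d\geq 1$ and $r=\langle x\rangle=(1+|x|^2)^{1/2}$ for $x\in\R^d$. Functions are identified with the corresponding multiplication operators. The scalar product $\langle\cdot,\cdot\rangle$ of $\rL^2=\rL^2(\R^d)$ is linear on the right and its norm is $\|\cdot\|$. For real $\sigma$, the space $\rL^2_\sigma$ is defined by the norm $\|u\|_\sigma=\|r^\sigma u\|$, and $\Hc^\sigma$ is the usual Sobolev space. For a distribution $F$, the notation $F=O(r^\sigma)$ means that $r^{-\sigma}F\in\rL^\infty(\R^d)$. We set $P=-i\nabla$, $H_0=-\Delta$ and $H=H_0+V$, with $V$ as follows.

\begin{assumption}\label{a:pot}
Let $\alpha,\beta,k>0$, $w\in\R$ and $\rho_{sr},\rho_{lr},\rho_{lr}'\in(0,1]$. Let $v\in\Cc^1(\R^d;\R^d)$ be bounded, with bounded derivative. Let $\kappa\in\Cc_c^\infty(\R;[0,1])$ equal $1$ on $[-1,1]$. The potential is a sum of real functions
\[
V=V_{sr}+v\cdot\nabla\tilde V_{sr}+V_{lr}+V_c+W_{\alpha\beta},\qquad
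W_{\alpha\beta}(x)=w\bigl(1-\kappa(|x|)\bigr)\frac{\sin(k|x|^\alpha)}{|x|^{\beta}},
\]
where $V_c$ is $H_0$-compact with compact support, and
\begin{align*}
V_{sr},\ \tilde V_{sr}&=O(r^{-1-\rho_{sr}}), & v\cdot\nabla\tilde V_{sr}&=O(r^{-\rho_{sr}}),\\
V_{lr}&=O(r^{-\rho_{lr}}), & x\cdot\nabla V_{lr}&=O(r^{-\rho_{lr}'}).
\end{align*}
\end{assumption}

\begin{assumption}\label{a:param}
$\Ic\subset(0,\infty)$ is a compact interval and one of the following holds.
\begin{itemize}
\item[(a)] $|\alpha-1|+\beta>1$.
\item[(b)] $\alpha\geq1$, $\alpha+\beta\leq2$ and $\beta+\min(\beta,\rho_{lr})>1$. If $\alpha=1$, then $\Ic\subset(0,k^2/4)$.
\end{itemize}
\end{assumption}

Since $V$ is $H_0$-compact, $H$ is self-adjoint on $\Hc^2$ and its graph norm is equivalent to the norm of $\Hc^2$. Let $\Pi$ be the orthogonal projection onto the closed span of all eigenfunctions of $H$, and let $\Pi^\perp=1-\Pi$.

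\begin{theorem}[{\cite[Theorem 1.8]{jm}}]\label{th:main}
Under Assumptions~\ref{a:pot} and~\ref{a:param}, for every $s>1/2$,
\begin{equation}\label{eq:lap}
\sup_{\Re z\in\Ic,\ \Im z\neq0}\bigl\|r^{-s}(H-z)^{-1}\Pi^\perp r^{-s}\bigr\|<\infty .
\end{equation}
\end{theorem}

\begin{rem}\label{r:v}
In \cite{jm}, only the derivative of $v$ is explicitly said to be bounded, but the proof (Section~9 there) treats $v$ itself as bounded. This reading is necessary: we show in Appendix~\ref{app:v} that \eqref{eq:lap} can fail when $v(x)=x$.
\end{rem}

The argument is clearer once the explicit form of $W_{\alpha\beta}$ is forgotten. We shall see that the potentials above belong to the following class.

\begin{assumption}\label{a:gap}
$V=V_c+S+\dv G+L+W$, where $V_c$ is as above, $S$, $L$, $W$ are real functions and $G$ is a real vector field. For some $0<\rho\leq\nu\leq1$,
\begin{align*}
S,\ G&=O(r^{-1-\rho}), & \dv G,\ x\cdot\nabla L&=O(r^{-\rho}),\\
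L,\ W&=O(r^{-\nu}), & W&=O(r^{\nu-1-\rho}).
\end{align*}
For some $K>0$, the Fourier transform of $W$ vanishes on $\{|\xi|<K\}$.
\end{assumption}

\begin{theorem}\label{th:gap}
Under Assumption~\ref{a:gap}, the bound \eqref{eq:lap} holds for every compact interval $\Ic\subset(0,K^2/4)$ and every $s>1/2$.
\end{theorem}

Let us recall the earlier approaches. When the long range part is radial, oscillating potentials can be studied with ordinary differential equations, as in \cite{bd}. In case (a) of Assumption~\ref{a:param}, and away from eigenvalues, the LAP follows from Mourre's theory \cite{m,abg} with the generator of dilations as conjugate operator. With other conjugate operators, Martin \cite{mar} made this theory work when $2\alpha+\beta>3$, which covers a part of case (b). Gol\'enia and Jecko \cite{gj2} treated $\alpha=\beta=1$. The only proof we know for the whole range is that of \cite{jm}; see also the survey \cite{j}. It establishes a Mourre estimate by pseudodifferential calculus and oscillatory integrals. It then adapts the argument of Froese and Herbst \cite{fh} to the eigenfunctions, proves a second commutator estimate localised at infinity, and combines the two estimates by the method of \cite{gj}. At each stage, smooth functions of $H$ have to be commuted with weights.

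Here a single estimate, Proposition~\ref{p:key}, replaces these steps, and no function of $H$ occurs in its proof. Two observations make this possible. First, in case (b), Taylor's formula shows that the low frequency part of $W_{\alpha\beta}$ is of short range. The remainder $W$ satisfies the exact identity $\theta(P)W\theta(P)=0$ for a suitable cut-off $\theta$. This treats $\alpha=1$ and $\alpha>1$ together. Second, we use bounded weights that increase to a power of $r$, and only the constant in front of $(H-z)u$ depends on the weight. That term is absent for an eigenfunction, and it tends to zero along a sequence that would violate the LAP. In both situations we can therefore let the weight grow.

The ingredients have well-known origins. Commutators with a bounded radial vector field were used by Lavine \cite{l}, and appear in \cite[Section~9]{jm}. Regularised power weights are used in \cite{fh}, and weighted first order multipliers are the basis of the elementary method of Ito and Skibsted \cite{its}; see also \cite{lar}. The final argument by contradiction follows the scheme of Eidus \cite{e} and Ikebe and Sait\=o \cite{iks}. Our treatment of $\Im z$ is that of the virial-like theorem in \cite{gj}. The idea that the oscillations are negligible between two energy cut-offs comes from \cite{fh,gj2,jm}, and the power counting behind condition (b) is that of \cite{jm}. No result of these papers is used below. We do not discuss the absence of positive eigenvalues, which is the other subject of \cite{jm}.

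In Section~\ref{s:osc}, we reduce Theorem~\ref{th:main} to Theorem~\ref{th:gap} and exploit the condition on the Fourier transform of $W$. Section~\ref{s:key} contains the weighted estimate. We apply it to eigenfunctions in Section~\ref{s:eigen} and to the resolvent in Section~\ref{s:lap}. Appendix~\ref{app:v} justifies Remark~\ref{r:v} and is not needed for the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Oscillations.}\label{s:osc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The explicit form of $W_{\alpha\beta}$ is used only in the next proposition.

\begin{proposition}\label{p:reduction}
Assumptions~\ref{a:pot} and~\ref{a:param} imply Assumption~\ref{a:gap}, with some $K$ such that $\Ic\subset(0,K^2/4)$. In particular, Theorem~\ref{th:gap} implies Theorem~\ref{th:main}.
\end{proposition}

\begin{proof}
Choose $K$ with $\Ic\subset(0,K^2/4)$. In case (b) with $\alpha=1$, choose it smaller than $k$. Let $\nu=\min(\beta,\rho_{lr})$ and let $\rho>0$ be small. The potential $V-W_{\alpha\beta}$ has the required form, with
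\[
S=V_{sr}-(\dv v)\tilde V_{sr},\qquad G=v\tilde V_{sr},\qquad L=V_{lr},\qquad W=0 .
\]
It remains to distribute $W_{\alpha\beta}$ among these terms.

In case (a) with $\alpha<1$, we have $\beta>\alpha$ and $x\cdot\nabla W_{\alpha\beta}=O(r^{\alpha-\beta})$. We add $W_{\alpha\beta}$ to $L$. In case (a) with $\alpha\geq1$, we have $\alpha+\beta>2$. The field
\[
G_1(x)=-\frac{w}{k\alpha}\bigl(1-\kappa(|x|)\bigr)\frac{\cos(k|x|^\alpha)}{|x|^{\alpha+\beta}}\,x=O(r^{1-\alpha-\beta})
\]
satisfies $W_{\alpha\beta}-\dv G_1=O(r^{-\alpha-\beta})$. We add $G_1$ to $G$ and this difference to $S$.

Consider case (b), where $1/2<\beta\leq1$ and $\alpha-2\leq-\beta$. Write $W_{\alpha\beta}=w\,\Im E$, with
\[
E(x)=\bigl(1-\kappa(|x|)\bigr)|x|^{-\beta}e^{i\Phi(x)},\qquad \Phi(x)=k|x|^\alpha .
\]
Take a real, even $\chi\in\Cc_c^\infty(\R^d)$ equal to $1$ on $\{|\xi|\leq K\}$. If $\alpha=1$, take it supported in $\{|\xi|<k\}$. Since $|\nabla\Phi(x)|=k\alpha|x|^{\alpha-1}$, we have $\chi(\nabla\Phi(x))=0$ for large $|x|$. Let $\eta$ be the real Schwartz function with $\int\eta(y)e^{-iy\cdot\xi}\,dy=\chi(\xi)$. For large $|x|$ and all $y$,
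\begin{equation}\label{eq:taylor}
\bigl|E(x-y)-E(x)e^{-iy\cdot\nabla\Phi(x)}\bigr|\leq C\langle y\rangle^2|x|^{-2\beta}.
\end{equation}
Indeed, if $|y|\leq|x|/2$, Taylor's formula bounds the left side by
\[
C|x|^{-\beta}\bigl(|y|\,|x|^{-1}+|y|^2|x|^{\alpha-2}\bigr),
\]
and if $|y|>|x|/2$, the left side is at most $2\leq8|y|^2|x|^{-2}$. Integrating against $\eta(y)$, we get $|(\eta*E)(x)|\leq C|x|^{-2\beta}$ for large $|x|$, because $E(x)\chi(\nabla\Phi(x))=0$.

Thus $\eta*W_{\alpha\beta}=O(r^{-2\beta})$, and we add this function to $S$. The remainder $W=W_{\alpha\beta}-\eta*W_{\alpha\beta}$ is $O(r^{-\beta})$, and its Fourier transform $(1-\chi)\widehat{W}_{\alpha\beta}$ vanishes on $\{|\xi|<K\}$. These two terms obey the required bounds once $\rho\leq\beta+\nu-1$.
\end{proof}

From now on, until the end of Section~\ref{s:lap}, we work under Assumption~\ref{a:gap}. This assumption is preserved when $\rho$ decreases, and \eqref{eq:lap} is preserved when $s$ increases. It is therefore enough to treat
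\[
s=(1+\rho)/2\in(1/2,1].
\]
We fix a compact interval $\Jc\subset(0,K^2/4)$ whose interior contains $\Ic$, and set
\[
\Zc=\{z\in\C:\ \Re z\in\Jc,\ |\Im z|\leq1\}.
\]
The next lemma says that $W$ acts like a short range potential between approximate solutions of the free equation.

\begin{lemma}\label{l:gap}
There is a constant $C$ with the following property. Let $z\in\Zc$ and $N\geq0$. For $i=1,2$, let $g_i\in\Hc^1$ satisfy $(-\Delta-z)g_i=F_i+\dv X_i$, where
\[
\|g_i\|_{-s}+\|\nabla g_i\|_{-s}+\|F_i\|_{\nu-s}+\|X_i\|_{\nu-s}\leq N .
\]
Then $|\langle\partial_jg_1,Wg_2\rangle|\leq CN^2$ for $1\leq j\leq d$.
\end{lemma}

\begin{proof}
Take a real $\theta\in\Cc_c^\infty(\{|\xi|<K/2\})$ equal to $1$ near $\{|\xi|^2\leq\max\Jc\}$. Set $\Theta=\theta(P)$ and $\Theta'=1-\Theta$. For Schwartz functions $h_1,h_2$, the Fourier transform of $\overline{\Theta h_1}\,\Theta h_2$ has compact support in $\{|\xi|<K\}$. Hence $\Theta W\Theta=0$, and
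\begin{equation}\label{eq:split}
\langle\partial_jg_1,Wg_2\rangle=\langle\Theta'\partial_jg_1,Wg_2\rangle+\langle\Theta\partial_jg_1,W\Theta'g_2\rangle .
\end{equation}

If a smooth function $b$ and its gradient are bounded, multiplication by $b$ is bounded on $\Hc^1$. By duality and interpolation, it is bounded on $\Hc^\sigma$ for $|\sigma|\leq1$. Equivalently, $b(P)$ is bounded on $\rL^2_\sigma$, with norm at most $C(\|b\|_{\rL^\infty}+\|\nabla b\|_{\rL^\infty})$. This applies to $\theta$ and, uniformly in $z\in\Zc$, to the functions $\xi^\gamma(1-\theta(\xi))(|\xi|^2-z)^{-1}$ with $|\gamma|\leq2$. Using the equations for $g_1$ and $g_2$, we obtain
\[
\|\Theta\partial_jg_1\|_{-s}+\|\Theta'\partial_jg_1\|_{\nu-s}+\|\Theta'g_2\|_{\nu-s}\leq CN .
\]
Since $|W|\leq Cr^{\nu-s}r^{-s}$, the Cauchy--Schwarz inequality bounds both terms on the right of \eqref{eq:split} by $CN^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
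\section{The weighted estimate.}\label{s:key}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $m\geq1$ and let $\delta=\rho/3$, so that $2(s-\delta)=1+\delta$. For $\eps\in(0,1]$, define
\[
t=\eps+r^{-\delta},\qquad q=q_\eps=t^{-m/\delta}.
\]
Then $2^{-m/\delta}\leq q_\eps\leq\eps^{-m/\delta}$, and $q_\eps$ increases to $r^m$ as $\eps$ decreases to $0$. In this section, constants called $C$ are independent of $\eps$, $z$ and $u$. Constants called $C_\eps$ may depend on $\eps$, but not on $z$ or $u$.

\begin{proposition}\label{p:key}
There is a ball $B\subset\R^d$ such that, for all $\eps\in(0,1]$, all $z\in\Zc$ and all $u\in\Hc^2$ with $f:=(H-z)u\in\rL^2_s$,
\begin{equation}\label{eq:key}
\|q_\eps u\|_{\delta-s}\leq C\|u\|_{\rL^2(B)}+C_\eps\|f\|_s .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the multiplier.} Set
\[
\varphi=tq^2,\qquad a=\varphi\,\frac xr,\qquad \omega=r^{-1-\delta}q^2,\qquad c=\tfrac12\dv a-\omega .
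\]
We shall multiply the equation by $Mu=a\cdot\nabla u+cu$. Note that $\int\omega|u|^2=\|qu\|_{\delta-s}^2$.

We have $r^{-\delta}\leq t\leq2$. Hence $|\partial^\gamma t|\leq C_\gamma r^{-|\gamma|}t$ uniformly in $\eps$, and every fixed power of $t$ satisfies bounds of the same form. Thus, for $|\gamma|\leq2$,
\begin{equation}\label{eq:symbols}
|\partial^\gamma q|+|\partial^\gamma(a/q)|\leq Cr^{-|\gamma|}q,\qquad
|\partial^\gamma a|\leq Cr^{-|\gamma|}q^2,\qquad
r|c|+r^2|\nabla c|\leq Cq^2 .
\end{equation}
As a function of $r$, $\varphi$ satisfies $\varphi'=(2m-\delta)\omega\geq\omega$ and $\varphi/r\geq\omega$. The Jacobian matrix of $a$ therefore satisfies
\begin{equation}\label{eq:jacobian}
Da=\varphi'\,\frac{xx^T}{r^2}+\frac{\varphi}{r}\Bigl(1-\frac{xx^T}{r^2}\Bigr)\geq\omega .
\end{equation}

\emph{Step 2: the size of the errors.} Let
\[
N=\sum_{|\gamma|\leq2}\|q\,\partial^\gamma u\|_{-s}+\|qf\|_s .
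\]
We call a term \emph{negligible} if its modulus is at most $CN^2$. As $2s=1+\rho$, an integral is negligible whenever its integrand is bounded by $Cr^{-1-\rho}q^2\sum_{|\gamma|\leq2}|\partial^\gamma u|^2$.

Put $p=r^{-s}q$. By \eqref{eq:symbols} and Leibniz' rule, the norms $\|pu\|_{\Hc^j}$ and $\sum_{|\gamma|\leq j}\|p\,\partial^\gamma u\|$ are equivalent for $j\leq2$, uniformly in $\eps$. From $(H-z)(pu)=pf-2\nabla p\cdot\nabla u-(\Delta p)u$, we get $\|pu\|_{\Hc^2}\leq C\|pf\|+C\|pu\|_{\Hc^1}$. Since $\|pu\|_{\Hc^1}^2\leq\|pu\|\,\|pu\|_{\Hc^2}$, this gives
\begin{equation}\label{eq:elliptic}
N\leq C\|qu\|_{-s}+C\|qf\|_s .
\end{equation}
Moreover, $\|qSu\|_s\leq CN$ and $\|qV_cu\|_s=\|r^{2s}V_c\,pu\|\leq C\|pu\|_{\Hc^2}\leq CN$. We can thus write the equation as
\begin{equation}\label{eq:equation}
(H_0-z)u=f_1-Uu,\qquad \|qf_1\|_s\leq CN,
\end{equation}
where $f_1=f-(V_c+S)u$ and $U=L+\dv G+W=O(r^{-\rho})$.

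\emph{Step 3: positivity.} Write $z=\lambda+i\mu$. Integration by parts gives, first on $\Cc_c^\infty$ and then on $\Hc^2$ by density,
\begin{align*}
\Re\langle Mu,H_0u\rangle&=\int\nabla\bar u\cdot(Da-\omega)\nabla u+\Re\int\bar u\,\nabla c\cdot\nabla u,\\
\Re\langle Mu,-zu\rangle&=\lambda\int\omega|u|^2+\mu\,\Im\langle a\cdot\nabla u,u\rangle .
\end{align*}
In the first line, the first integral is nonnegative by \eqref{eq:jacobian} and the second is negligible by \eqref{eq:symbols}. We add the two lines and insert \eqref{eq:equation}. The term $\langle cu,Uu\rangle$ is negligible. So is $\langle Mu,f_1\rangle$, which is bounded by $\|q^{-1}Mu\|_{-s}\|qf_1\|_s$. Hence
\begin{equation}\label{eq:positivity}
\lambda\|qu\|_{\delta-s}^2\leq CN^2+\bigl|\Re\langle a\cdot\nabla u,Uu\rangle\bigr|+C_\eps|\mu|\,\|u\|\,\|\nabla u\| .
\end{equation}

\emph{Step 4: the contribution of $U$ is negligible.} By the definition of distributional derivatives, and again by density,
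\[
2\Re\bigl\langle a\cdot\nabla u,(L+\dv G)u\bigr\rangle
=-\int\Bigl(L\dv a+\frac\varphi r\,x\cdot\nabla L\Bigr)|u|^2-\int G\cdot\nabla\bigl(a\cdot\nabla|u|^2\bigr).
\]
Both integrals are negligible, by Assumption~\ref{a:gap} and \eqref{eq:symbols}. Next,
\begin{equation}\label{eq:W}
\langle a\cdot\nabla u,Wu\rangle=\sum_{j=1}^d\Bigl\langle\partial_j(qu),W\frac{a_j}{q}u\Bigr\rangle-\int W\,\frac aq\cdot\nabla q\,|u|^2 ,
\end{equation}
and the last integral is negligible. Let $g=\phi u$, where $\phi$ is $q$ or $a_j/q$. By \eqref{eq:equation}, $(H_0-z)g=F+\dv X$, with
\[
F=\phi f_1-(L+W)g+G\cdot\nabla g-2\nabla\phi\cdot\nabla u-(\Delta\phi)u,\qquad X=-Gg .
\]
By \eqref{eq:symbols}, and since $\nu\leq1$, we have the pointwise bounds
\[
|g|+|\nabla g|\leq Cq\bigl(|u|+|\nabla u|\bigr),\qquad
|F|+|X|\leq Cq|f_1|+Cr^{-\nu}q\bigl(|u|+|\nabla u|\bigr).
\]
As $\nu-s\leq s$, the function $g$ satisfies the hypothesis of Lemma~\ref{l:gap} with $CN$ in place of $N$. Therefore the sum in \eqref{eq:W} is negligible too.

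\emph{Step 5: conclusion.} Since $H$ is self-adjoint, we have $|\mu|\,\|u\|\leq\|f\|$ and
\[
|\mu|\,\|u\|^2=|\Im\langle u,f\rangle|\leq\|u\|_{-s}\|f\|_s .
\]
Also, $\|\nabla u\|\leq C\|u\|+C\|f\|$. Because $q\geq2^{-m/\delta}$, it follows that
\[
|\mu|\,\|u\|\,\|\nabla u\|\leq C\bigl(\|u\|_{-s}+\|f\|_s\bigr)\|f\|_s\leq CN\|f\|_s .
\]
The last term of \eqref{eq:positivity} is thus at most $N^2+C_\eps\|f\|_s^2$. Using Step~4, the bound $\lambda\geq\min\Jc>0$ and \eqref{eq:elliptic}, we arrive at
\[
\|qu\|_{\delta-s}\leq C\|qu\|_{-s}+C_\eps\|f\|_s .
\]
For $R>1$ and $B=\{r<R\}$, we have $\|qu\|_{-s}\leq R^m\|u\|_{\rL^2(B)}+R^{-\delta}\|qu\|_{\delta-s}$. The last norm is finite since $q$ is bounded. Choosing $R$ with $CR^{-\delta}\leq1/2$, we get \eqref{eq:key}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decay of eigenfunctions and finiteness of the point spectrum.}\label{s:eigen}
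%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first use Proposition~\ref{p:key} with $f=0$. Let $\Pi_\Jc$ be the orthogonal projection onto the closed span of the eigenfunctions of $H$ with eigenvalue in $\Jc$.

\begin{corollary}\label{c:eigen}
The range of $\Pi_\Jc$ is finite dimensional and contained in $\rL^2_\sigma$ for every $\sigma$. In particular, $\Pi_\Jc$ is bounded on $\rL^2_s$.
\end{corollary}

\begin{proof}
Let $H\psi=\lambda\psi$ with $\lambda\in\Jc$ and $\|\psi\|=1$. Letting $\eps\to0$ in \eqref{eq:key}, we get $\|\psi\|_{m+\delta-s}\leq C$ by monotone convergence. Here $m\geq1$ is arbitrary, and $C$ depends on $m$ but not on $\psi$ or $\lambda$. These functions $\psi$ are also bounded in $\Hc^2$. By Rellich's compactness theorem, they form a relatively compact subset of $\rL^2$. Such a set contains no infinite orthonormal family.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The LAP.}\label{s:lap}
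%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now use Proposition~\ref{p:key}, with $m=2$, along a sequence for which $f$ tends to $0$.

\begin{proposition}\label{p:apriori}
There is a constant $C$ such that $\|u\|_{-s}\leq C\|(H-z)u\|_s$ for all $z\in\Zc$ and all $u\in\Hc^2$ with $\Pi_\Jc u=0$.
\end{proposition}

\begin{proof}
Otherwise, there are $z_n\in\Zc$ and $u_n\in\Hc^2$ such that
\[
\Pi_\Jc u_n=0,\qquad \|u_n\|_{-s}=1,\qquad \|(H-z_n)u_n\|_s\to0 .
\]
By \eqref{eq:elliptic} with $\eps=1$, the sequence $r^{-s}u_n$ is bounded in $\Hc^2$. Passing to a subsequence, we may assume that $z_n\to z\in\Zc$ and that $u_n\to u$, weakly in $\rL^2_{-s}$ and strongly in $\rL^2_{\rm loc}$. For each fixed $\eps$, \eqref{eq:key} gives
\[
\|q_\eps u\|_{\delta-s}\leq\liminf_{n\to\infty}\|q_\eps u_n\|_{\delta-s}\leq C\|u\|_{\rL^2(B)} .
\]
The middle term is at least $2^{-2/\delta}$, so $u\neq0$. The right side does not depend on $\eps$. Letting $\eps\to0$, we find $u\in\rL^2_{2+\delta-s}\subset\rL^2_s$.

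For $\phi\in\Cc_c^\infty(\R^d)$, the function $H\phi\in\rL^2$ has compact support. Hence
\[
\langle(H-\bar z)\phi,u\rangle=\lim_{n\to\infty}\langle\phi,(H-z_n)u_n\rangle=0 .
\]
Since $\Cc_c^\infty(\R^d)$ is a core for $H$, we have $u\in\Hc^2$ and $Hu=zu$. Thus $z\in\Jc$ and $u=\Pi_\Jc u$ is orthogonal to every $u_n$. But $u\in\rL^2_s$, so weak convergence in $\rL^2_{-s}$ gives $\|u\|^2=\lim\langle u,u_n\rangle=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:gap} and~\ref{th:main}]
Let $f\in\rL^2_s$ and $\Re z\in\Ic$. The bound \eqref{eq:lap} is trivial for $|\Im z|>1$, so let $0<|\Im z|\leq1$. We write
\[
(H-z)^{-1}\Pi^\perp f=(H-z)^{-1}(1-\Pi_\Jc)f-(H-z)^{-1}(\Pi-\Pi_\Jc)f .
\]
By Proposition~\ref{p:apriori} and Corollary~\ref{c:eigen}, the $\rL^2_{-s}$ norm of the first term on the right is at most $C\|(1-\Pi_\Jc)f\|_s\leq C'\|f\|_s$. The vector $(\Pi-\Pi_\Jc)f$ lies in the spectral subspace of $H$ for $\R\setminus\Jc$. Hence the $\rL^2$ norm of the second term is at most $\|f\|/\operatorname{dist}(\Ic,\R\setminus\Jc)$. This proves Theorem~\ref{th:gap}. Theorem~\ref{th:main} follows by Proposition~\ref{p:reduction}.
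\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unbounded vector fields.}\label{app:v}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We show here that Theorem~\ref{th:main} would be false if $v(x)=x$ were allowed. The example is a variant of the classical construction of von Neumann and Wigner (see \cite[Section XIII.13]{rs4}). Let $d=1$ and
\[
b(x)=\frac{x}{4r^2},\qquad h(x)=\int_0^xb(y)\cos^2y\,dy=\tfrac18\ln r+O(1),\qquad \psi=e^{-h}\cos x .
\]
Then $\psi,\psi'=O(r^{-1/8})$ and $-\psi''+V\psi=\psi$, where
\[
V=2b\sin2x+b^2\cos^4x-b'\cos^2x .
\]
For $\tilde V_{sr}=-(4r^2)^{-1}\cos2x$, we have $V=x\tilde V_{sr}'+O(r^{-2})$. Apart from the boundedness of $v$, Assumptions~\ref{a:pot} and~\ref{a:param} hold with $v(x)=x$, $\rho_{sr}=1$, $w=0$, $\beta=2$ and $\Ic=[1/2,2]$.

Let $y\neq0$ be a real solution of $-y''+Vy=\lambda y$ with $\lambda\geq1/4$. The function $e=y'^2+\lambda y^2$ satisfies $|e'|\leq2|V|e\leq(x^{-1}+Cx^{-2})e$ for $x\geq1$. Hence $xe(x)$ is bounded below by a positive constant there, and $y\notin\Hc^1$. So $H$ has no eigenvalue in $[1/4,\infty)$, and $\|\Pi\phi\|\leq2\|(H-1)\phi\|$ for $\phi\in\Hc^2$.

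Suppose that \eqref{eq:lap} holds for some $s\in(1/2,5/8)$, and let $\phi\in\Cc_c^\infty(\R)$. Then $\|\Pi^\perp\phi\|_{-s}\leq C\|(H-z)\phi\|_s$. Letting $z\to1$ and adding the bound on $\Pi\phi$, we get
\[
\|\phi\|_{-s}\leq C\|(H-1)\phi\|_s .
\]
For $\phi=\kappa(\cdot/n)\psi$, the right side is $O(n^{s-5/8})$ and tends to $0$, while the left side tends to $\|\psi\|_{-s}>0$. So \eqref{eq:lap} fails.

The same potential can be written as $W_{11}+V_{sr}$, with $w=1/2$ and $k=2$. The example therefore also shows that the energy $k^2/4$ cannot be included in Assumption~\ref{a:param}(b) when $\alpha=1$.

\end{document}
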